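\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{fact}[lem]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\ov}{\overline}
\newcommand{\Zhat}{\widehat{\mathbb Z}}
\newenvironment{pf}{\par\noindent{\sc Proof --}\ }{\qed\par\medskip}

\begin{document}

\title{Elimination of imaginaries in simple groups of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every infinite simple group of finite Morley rank eliminates imaginaries once finitely many of its elements are named. In particular it codes finite sets, which answers a question of Kowalski and U\u{g}urlu Kowalski. The parameters cannot be omitted. From the proof we deduce which connected semisimple groups of finite Morley rank eliminate imaginaries. An interpolation theorem for group words, obtained on the way, also shows that the fixed group of any generic automorphism of a simple group of finite Morley rank has absolute Galois group $\Zhat$. This fixed group is moreover virtually simple.
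\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the {\em imaginary elements} of an infinite simple group of finite Morley rank, that is, the classes of its definable equivalence relations. We show that each of them can be replaced by a tuple of elements of the group. The group may carry additional structure, and nothing is assumed about its involutions or its proper sections.

The Cherlin--Zilber conjecture predicts that such a group is algebraic over an algebraically closed field. It is known in even and mixed type \cite{ABC} and in rank $3$ \cite{Fre}, and it is open in general. One of the obstacles is the possible existence of {\em bad groups}, the connected non-solvable groups all of whose proper definable connected subgroups are nilpotent. No field is known to be definable in a bad group. Consequently, the properties that algebraic groups owe to their base field are natural tests for the conjecture.

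Elimination of imaginaries is one of these. Poizat proved it for algebraically closed fields \cite{PoiGal}, and Wagner for all fields of finite Morley rank \cite{WagF}. It has two halves. The first, which reduces arbitrary imaginaries to finite sets of tuples, rests on a general lemma of Lascar and Pillay. The second is the {\em coding of finite sets} by tuples. In a field this is done with symmetric polynomials, for which a non-abelian group offers no evident substitute.

The problem arises in Hrushovski's approach to the conjecture \cite{Hru}, in which the fixed group of a generic automorphism is expected to be pseudofinite. Kowalski and U\u{g}urlu Kowalski showed that this fixed group satisfies the analogues of Ax's axioms for pseudofinite fields, provided that finite sets are coded \cite[Lemma 4.9, Proposition 4.10]{KU}. They treated algebraic groups by passing to the base field, and they raised the question whether all simple groups of finite Morley rank code finite sets, as a test of the conjecture \cite[\S4.3]{KU}. The question must be read with parameters, since these are needed already for $\PGL_2(\mathbb C)$ (Remark \ref{sharp}). The answer is positive.

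\medskip
\noindent{\bf Corollary \ref{simple}.} -- {\em Every infinite simple group of finite Morley rank eliminates imaginaries, and in particular codes finite sets, after finitely many of its elements are named.}
\medskip

The proof has three steps. In Section \ref{secinterp} we construct a group word which, when its coefficients are generic, sends distinct points to independent generic elements. In Section \ref{secbad} we use it to code finite sets in a simple bad group. There the Borel subgroups are self-normalizing and their conjugates cover the group. This yields a class function with abelian values, and sums of such values replace the symmetric polynomials. In Sections \ref{secsections} and \ref{secmain} we find, for an arbitrary simple group $G$, a field or a simple bad group $S$ such that each of $G$ and $S$ embeds definably in a Cartesian power of the other.

The argument covers all connected centreless almost strongly minimal groups (Theorem \ref{main}). Among semisimple groups it cannot go further:

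\medskip
\noindent{\bf Theorem \ref{semisimple}} (excerpt){\bf .} -- {\em An infinite connected semisimple group of finite Morley rank eliminates imaginaries over finitely many of its elements if and only if it is almost strongly minimal.}
\medskip

A given generic automorphism need not fix the parameters of Corollary \ref{simple}. In Section \ref{secappli} we avoid them by applying the interpolation theorem directly, and so remove the coding hypothesis from \cite{KU} altogether.

\medskip
\noindent{\bf Theorem \ref{fixed}} (excerpt){\bf .} -- {\em Let $C$ be the fixed group of a generic automorphism of an infinite simple group of finite Morley rank. Then $\Gal(C)\simeq\Zhat$, and $C$ has a simple normal subgroup of finite index.}

\section{Background on ranks and imaginaries}\label{secback}

This section fixes our conventions and lists the results that we use. General references are \cite{BN} and \cite{Poi} for groups, and \cite{Pil} for forking.

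Throughout, $G$ is a group of finite Morley rank, possibly with additional structure, and $G^*$ is a monster model of its theory. Unless otherwise stated, {\em definable} means definable in $G^{\rm eq}$ with parameters from $G$. If $X$ is definable, $X^*$ is its set of points in the monster model. The closures $\dcl$ and $\acl$ include imaginaries, and tuples are finite. Morley rank, written $\rk$, is additive and definable, and the finite members of a definable family have bounded size \cite[Chapter 2]{Poi}.

A connected definable group has a unique generic type. Thus, of a definable subset and its complement, exactly one is generic. Types over a model are stationary, and their non-forking extensions are finitely satisfiable in that model. In particular, a generic subset of a connected definable group has a point over $G$, whatever parameters define the subset.

\begin{defi}
A definable set $X$ {\em eliminates its imaginaries} if there is a tuple $c$ from $G$, over which $X$ is defined, such that each element of $\dcl(c\cup X^*)$ is interdefinable over $c$ with a tuple from $X^*$. A {\em code} over $c$ for a finite set $F$ is a tuple fixed by exactly those automorphisms over $c$ that preserve $F$.

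We call $G$ {\em almost strongly minimal} if $G^*\subseteq\acl(G\cup D^*)$ for some definable strongly minimal set $D$.
\end{defi}

For $X=G$, the first notion is elimination of imaginaries after naming finitely many elements. Every infinite definable set has a strongly minimal definable subset. The following consequences of Zilber's indecomposability theorem therefore show that infinite simple groups are almost strongly minimal.

\begin{fact}[{\cite[Chapter 2]{Poi}}]\label{zilber}
Let $S$ be an infinite non-abelian definable group without proper non-trivial definable normal subgroups. Then $S$ and $S^*$ are simple. For each infinite definable subset $D$ of $S$, there is a definable surjection $D^r\to S$ for some $r$.
\end{fact}

\begin{fact}[{\cite[Corollary 9.9, Theorem 9.1]{BN}}]\label{solv}
The derived subgroup of a connected solvable group of finite Morley rank is nilpotent. If an infinite abelian definable group acts definably and faithfully on an infinite abelian definable group $A$, and $A$ has no proper infinite definable invariant subgroup, then $A$ is definably isomorphic to the additive group of a definable field.
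\end{fact}

A {\em Borel subgroup} is a maximal definable connected solvable subgroup. In a bad group, the Borel subgroups are infinite and nilpotent.

\begin{fact}[{\cite[Theorem 13.3]{BN}}]\label{bad}
The Borel subgroups of a simple bad group are conjugate and self-normalizing, they intersect pairwise trivially, and their union is the whole group.
\end{fact}

\begin{fact}[{\cite{WagF}}]\label{wagner}
An infinite field of finite Morley rank, with any additional structure, eliminates imaginaries.
\end{fact}

Applied to the induced structure, this says that an infinite field definable in $G$ eliminates its imaginaries.

The two remaining facts have short proofs, which we recall. A subgroup $\Gamma$ of a definable group $H$ is {\em dense} if no proper definable subgroup contains it. By the descending chain condition, allowing parameters from $G^*$ does not change this notion.

\begin{fact}[Newelski \cite{New}; see also \cite{WagS}]\label{dense}
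Let $\Gamma$ be a dense subgroup of a connected definable group $H$. Then $\Gamma$ meets every generic subset of $H^*$ that is definable over $G^*$.
\end{fact}

\begin{pf}
Among the $G^*$-definable subsets of $H^*$ containing $\Gamma$, take $X$ of least rank and degree. The elements $h$ with $\rk(hX\triangle X)<\rk X$ form a $G^*$-definable subgroup. It contains $\Gamma$, so it is $H^*$. Computing the rank of $\{(h,x)\in H^*\times X : hx\in X\}$ along both projections gives $\rk H+\rk X=2\rk X$. Thus $X$ is generic, and $\Gamma$ does not lie in the complement of a generic set.
\end{pf}

\begin{fact}[Lascar--Pillay]\label{LP}
Let $D$ be strongly minimal over $A$, with $D^*\cap\acl(A)$ infinite, and let $e$ be an imaginary. Then every non-empty $Ae$-definable subset of $(D^*)^r$ has a point in $\acl(Ae)$.

Consequently, if $e\in\dcl(A\cup D^*)$, then $e\in\dcl(A\ov d)$ for a tuple $\ov d$ from $D^*\cap\acl(Ae)$. The same holds with $\acl$ in place of $\dcl$.
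\end{fact}

\begin{pf}
The projection to the first coordinate is finite or cofinite, so it meets $\acl(Ae)$. Pass to the fibre over such a point and use induction on $r$. For the second assertion, consider the set of tuples over which a fixed formula shows $e$ to be definable, respectively algebraic.
\end{pf}

\section{Interpolation theorem}\label{secinterp}

In a finite non-abelian simple group, every function is given by a word with coefficients \cite{MR}. This section proves a generic counterpart, in which one word serves for all configurations of a given size. Its first paragraph is the usual argument for subgroups of products of perfect groups, as in \cite{Rib}.

\begin{theo}\label{interp}
Let $S$ be an infinite simple definable group, and let $k,m\geq1$. There is a group word $w(\ov u,x)$ without coefficients, where $x=(x_1,\dots,x_m)$, with the following property. Let $y_1,\dots,y_l\in(S^*)^m$ be distinct, with $l\leq k$, and let $A$ be a small set containing $G$ and the $y_i$. If $\ov u$ is generic over $A$ in the appropriate power of $S$, then
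$$\big(w(\ov u,y_1),\dots,w(\ov u,y_l)\big)$$
is generic in $S^l$ over $A$.
\end{theo}

\begin{pf}
We may assume that $l=k$ and that $A$ is a model. Let $H_0$ be the diagonal subgroup of $(S^*)^k$. For $1\leq j\leq m$, let $H_j$ be its conjugate by $(y_{1j},\dots,y_{kj})$. We first show that $L=\langle H_0,\dots,H_m\rangle$ is all of $(S^*)^k$. This is clear if $k=1$. If $i\neq i'$, then $y_{ij}\neq y_{i'j}$ for some $j$. As $S^*$ is centreless, the projection of $L$ to the coordinates $i,i'$ then contains the diagonal properly, so by simplicity it is $S^*\times S^*$. Hence, for $i\neq1$, the subgroup $L_i$ of elements of $L$ with trivial $i$-th coordinate projects onto the first factor. Since $S^*$ is perfect, $[L_2,\dots,L_k]$ is the first factor. The other factors lie in $L$ by symmetry.

Next let $q$ be a type of $S^k$ over $A$, realized by $z$, and let $h$ be generic in $H_j$ over $Az$. Put $q'=\tp(hz/A)$. Then $H_j$ stabilizes $q'$ on the left, and
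$$\rk q'\geq\rk(hz/Ah)=\rk q.$$
If equality holds, then $hz$ is independent from $h$ over $A$, so $z=h^{-1}(hz)$ realizes $q'$. In that case $q=q'$, and $H_j$ stabilizes $q$.

Multiply $z$ on the left successively by independent generics of $H_m,\dots,H_0$. By the last paragraph, either the rank increases or $q$ is stabilized by every $H_j$. In the latter case $q$ is stabilized by $L$, so it is generic. Starting from $z=1$, we therefore reach the generic type after $k\rk S$ such rounds. It suffices to take for $w$ the product of $k\rk S$ copies of the word
$$u_0\,(x_1^{-1}u_1x_1)\cdots(x_m^{-1}u_mx_m),$$
with new variables $u_0,\dots,u_m$ in each copy.
\end{pf}

\section{Imaginaries in bad groups}\label{secbad}

In this section $S$ is a simple bad group definable in $G$, and $B$ is a Borel subgroup of $S$. Our aim is to prove for $S$ the conclusion of Fact \ref{wagner}. The first lemma is what keeps the number of parameters finite.

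\begin{lem}\label{twogen}
Two non-trivial elements lying in distinct Borel subgroups generate a dense subgroup of $S$.
\end{lem}

\begin{pf}
By Fact \ref{bad}, it suffices to show that each proper definable subgroup $L$ lies in a Borel subgroup. If $L$ is infinite, then $L^\circ$ lies in a unique Borel subgroup. This subgroup is normalized by $L$, and so contains $L$.

Suppose that $L$ is finite and non-trivial. Its non-trivial intersections with Borel subgroups cover $L$, meet pairwise trivially, and are self-normalizing in $L$. The $L$-conjugates of one of them, of order $t\geq2$, contain $|L|(1-1/t)\geq|L|/2$ non-trivial elements. So there is only one conjugacy class of such intersections, and $|L|(1-1/t)=|L|-1$. Hence $t=|L|$.
\end{pf}

\begin{lem}\label{theta}
There are a definable abelian subgroup $A$ of $S$, an integer $n\geq1$, and a definable map $\theta:S^n\to A$ with no generic fibre.
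\end{lem}

\begin{pf}
By Fact \ref{bad}, every element of $S$ is conjugate to an element of $B$, and two elements of $B$ that are conjugate in $S$ are conjugate in $B$. So $\tau(b^g)=bB'$ defines a map $\tau:S\to B/B'$. The surjection $(b,g)\mapsto b^g$ from $(B\setminus\{1\})\times S$ to $S\setminus\{1\}$ has all its fibres of rank $\rk B$, so it takes a generic pair to a generic element. It follows that $\tau$ takes the generic type of $S$ to that of $B/B'$.

Let $n$ be the nilpotency class of $B$, and let $A$ be the last non-trivial term of its lower central series, written additively. The commutator $[b_1,\dots,b_n]$ induces a non-zero map $\kappa:(B/B')^n\to A$ which is a homomorphism in each variable. For $n=1$ it is the identity. Set
$$\theta(s_1,\dots,s_n)=\kappa(\tau(s_1),\dots,\tau(s_n)).$$

If $\theta$ has a generic fibre, then $\kappa$ has a constant value $a$ on generic tuples. Additivity in the first variable gives $a=2a$, so $a=0$. Given any $(t_1,\dots,t_n)$, choose $(v_1,\dots,v_n)$ generic over it and write $t_i=v_i(v_i^{-1}t_i)$. Then $\kappa(t_1,\dots,t_n)$ expands as a sum of $2^n$ values at generic tuples. Thus $\kappa=0$, a contradiction.
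\end{pf}

Fix $\theta$ as in Lemma \ref{theta}, and a dense two-generated subgroup $\Gamma$ of $S$. Let $c$ be a tuple from $G$ over which $S$, $\theta$ and the generators of $\Gamma$ are defined.

\begin{prop}\label{code}
Every finite subset of $(S^*)^m$ has a code over $c$ which is a tuple from $A^*$.
\end{prop}

\begin{pf}
Consider the subsets of size $k$, and let $w$ be the word of Theorem \ref{interp} for $2k$ points. Let $\mathbf u=(\ov u_1,\dots,\ov u_n)$ range over the appropriate power $(S^*)^N$. For $y\in(S^*)^m$ and for $F$ of size $k$, put
$$W(\mathbf u,y)=\big(w(\ov u_1,y),\dots,w(\ov u_n,y)\big),\qquad
t_{\mathbf u}(F)=\sum_{y\in F}\theta\big(W(\mathbf u,y)\big).$$
Since $A$ is abelian, the sum does not depend on an ordering of $F$.

Let $F\neq F'$ have size $k$, and take $y_0\in F\setminus F'$. Let $\mathbf u$ be generic over $G\cup F\cup F'$. By Theorem \ref{interp}, the points $W(\mathbf u,y)$, for $y\in F\cup F'$, are independent generics of $S^n$. An equality $t_{\mathbf u}(F)=t_{\mathbf u}(F')$ would place $W(\mathbf u,y_0)$ in a fibre of $\theta$ defined over $G$ and the other points. That fibre would be generic, contrary to Lemma \ref{theta}. Therefore
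$$\{\mathbf u : t_{\mathbf u}(F)\neq t_{\mathbf u}(F')\}$$
is generic. As $\Gamma^N$ is dense in $S^N$, this set meets $\Gamma^N$ by Fact \ref{dense}.

Thus the $c$-definable maps $t_\gamma$, for $\gamma\in\Gamma^N$, separate the $k$-element subsets of $(S^*)^m$. By compactness finitely many of them suffice, and their values at $F$ form a code for $F$.
\end{pf}

\begin{theo}\label{badEI}
A simple bad group definable in $G$ eliminates its imaginaries.
\end{theo}

\begin{pf}
Let $D\subseteq S$ be strongly minimal, and let $\pi:D^r\to S$ be a definable surjection (Fact \ref{zilber}). By Fact \ref{LP} over $G$, the fibre of $\pi$ above a generic element $s$ has a point in $\acl(Gs)$. A formula witnessing this selects a non-empty finite subset of $\pi^{-1}(s)$ for every $s$ in some generic definable set $U$. Enlarge $c$ so that $D$, $\pi$, $U$ and this formula are over $c$. Since $U$ stays generic when finitely many points are removed, $\Gamma\cap U$ is infinite by Fact \ref{dense}. Each of its elements has a preimage in $\acl(c)$. Hence $D^*\cap\acl(c)$ is infinite.

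Now let $e\in\dcl(c\cup S^*)=\dcl(c\cup D^*)$. By Fact \ref{LP}, we have $e\in\dcl(c\ov d)$ for a tuple $\ov d$ from $D^*\cap\acl(ce)$. The finite set of conjugates of $\ov d$ over $ce$ is interdefinable with $e$ over $c$, and Proposition \ref{code} provides a code for it.
\end{pf}

\section{Fields and bad groups inside Cartesian powers}\label{secsections}

It is classical that a connected non-nilpotent group interprets a field or a simple bad group. These arise as sections, so their elements are themselves imaginaries. We need to realize one such section as a set of tuples.

Write $X\preccurlyeq Y$ if there is a definable injection of $X$ into a finite Cartesian power of $Y$. This relation is transitive.

\begin{lem}\label{base}
If a definable group $L$ acts definably on $X$ with kernel $N$, then $L/N\preccurlyeq X$. In particular $L/Z(L)\preccurlyeq L$.
\end{lem}

\begin{pf}
By the descending chain condition, $N$ is the stabilizer of a finite tuple from $X$. The orbit of that tuple is in definable bijection with $L/N$.
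\end{pf}

\begin{prop}\label{section}
Let $H$ be a connected non-nilpotent definable group. Then there is an infinite definable field or a definable simple bad group $S$ such that $S\preccurlyeq H$.
\end{prop}

\begin{pf}
Passing to a subgroup, we may assume that all proper definable connected subgroups of $H$ are nilpotent. The ranks of the terms of the upper central series stabilize, and a connected group with finite centre is centreless modulo its centre \cite[Lemma 6.1]{BN}. So $H/Z_j(H)$ is centreless for some $j$. This quotient is non-trivial, its proper definable connected subgroups are nilpotent, and $H/Z_j(H)\preccurlyeq H$ by repeated use of Lemma \ref{base}. We may therefore assume that $Z(H)=1$.

Suppose first that $H$ is solvable, and let $A$ be a minimal infinite definable normal subgroup. It is connected and abelian. By Fact \ref{solv} and Fitting's theorem, $AH'$ is nilpotent. Hence the definable connected normal subgroup $[A,H']$ is proper in $A$, and so trivial. Thus $H/C_H(A)$ is abelian. It is infinite, because $H$ is connected and centreless. By Fact \ref{solv}, $A$ is the additive group of a definable field, which we take for $S$.

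Suppose now that $H$ is not solvable. Let $R$ be its solvable radical, which is definable \cite[Theorem 7.3]{BN}, and put $S=H/R$. A proper definable normal subgroup of $S$ has nilpotent connected component. So it is finite, hence central, hence trivial. By Fact \ref{zilber}, $S$ is a simple bad group.

If $R=1$ there is nothing more to prove. Otherwise $R$ is infinite, since finite normal subgroups of $H$ are central. Then $R^\circ$ is nilpotent and $A=Z(R^\circ)$ is non-trivial. The normal subgroup $N=C_H(A)$ is proper and contains $R^\circ$. If $NR=H$, then $N$ has finite index in $H$, which is impossible. As $S$ is simple, we get $R^\circ\leq N\leq R$. In the connected group $L=H/N$, the finite normal subgroup $R/N$ is central, and the quotient by it is $S$. So $R/N=Z(L)$, and Lemma \ref{base} gives
$$S=L/Z(L)\preccurlyeq L\preccurlyeq A\subseteq H.$$
\end{pf}

\section{Elimination of imaginaries}\label{secmain}

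It remains to embed $G$ in a power of the section just found. This is where we use that $G$ is centreless.

\begin{prop}\label{embed}
Let $G$ be connected, centreless and almost strongly minimal. If $S$ is an infinite definable set that eliminates its imaginaries, then $G\preccurlyeq S$.
\end{prop}

\begin{pf}
Let $D_0$ be strongly minimal with $G^*\subseteq\acl(G\cup D_0^*)$, and let $D\subseteq S$ be strongly minimal. By Fact \ref{LP}, a generic element of $D$ is interalgebraic over $G$ with a tuple from $D_0^*$. So one generic element of $D_0$, and therefore every one, is algebraic over $G\cup D^*$. Hence $G^*\subseteq\acl(G\cup D^*)$.

Let $g$ be a generic element of $G^*$ over $G$. By Fact \ref{LP} again, $g$ is interalgebraic over $G$ with a tuple $\ov d$ from $D^*$. The set of conjugates of $\ov d$ over $Gg$ has a code $\ov s\in(S^*)^n$. Then $\ov s\in\dcl(Gg)$ and $g\in\acl(G\ov s)$. We obtain a definable map $\varphi:G\to S^n$ whose restriction to some generic set $U$ has fibres of size at most some integer $t$.

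For $h,h'\in G^*$, write $h\sim h'$ if
$$\{(x,y):\varphi(xhy)=\varphi(xh'y)\}$$
is generic in $G^*\times G^*$. By connectedness this is an equivalence relation. It is invariant under left and right translations, so it is congruence modulo a normal subgroup $N$. Suppose that $h_0,\dots,h_t\in N$ are distinct, and take $(x,y)$ generic over $G$ and these elements. Then the $xh_iy$ are $t+1$ elements of $U$ with the same image, which is impossible. So $N$ is finite, hence central, hence trivial.

Thus, whenever $h\neq h'$, the set of $(x,y)$ with $\varphi(xhy)\neq\varphi(xh'y)$ is generic, and it contains a point of $G\times G$. The definable maps $h\mapsto\varphi(xhy)$, for $x,y\in G$, therefore separate the points of $G^*$. By compactness finitely many of them do.
\end{pf}

\begin{theo}\label{main}
Let $G$ be an infinite, connected, centreless, almost strongly minimal group, and let $H$ be any connected non-nilpotent group definable in $G$. There is a tuple $c$ from $G$ over which every imaginary of $G^*$ is interdefinable with a tuple from $H^*$. In particular, $G$ eliminates imaginaries after finitely many of its elements are named.
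\end{theo}

\begin{pf}
Let $S\preccurlyeq H$ be given by Proposition \ref{section}. It eliminates its imaginaries, by Fact \ref{wagner} or Theorem \ref{badEI}. So $G\preccurlyeq S$ by Proposition \ref{embed}. Choose $c$ containing the parameters for the elimination in $S$ and for the two injections.

Since $G\preccurlyeq S$ over $c$, every imaginary lies in $\dcl(c\cup S^*)$. It is then interdefinable over $c$ with a tuple from $S^*$, and so with a tuple from $H^*$. For the last assertion, take $H=G$.
\end{pf}

By Fact \ref{zilber}, the theorem applies to simple groups.

\begin{cor}\label{simple}
Every infinite simple group of finite Morley rank eliminates imaginaries, and in particular codes finite sets, after finitely many of its elements are named.
\end{cor}

\begin{rem}\label{sharp}
(1) Parameters are needed. Let $G$ be the pure group $\PGL_2(\mathbb C)$, let $T$ be a maximal torus, and let $i$ be its involution. For $t\in T$, conjugation by $N_G(T)$ preserves $\{t,t^{-1}\}$. A code over $\emptyset$ for this set would have its coordinates in $C_G(N_G(T))=\{1,i\}$. But only countably many finite sets are definable over $i$.

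(2) The hypothesis on the centre cannot be dropped, even in the presence of a field. Let $E$ be a complex elliptic curve with its full Zariski structure. It is connected and strongly minimal. A definable map $E\to E$ agrees generically with a translate of an endomorphism, so it is generically constant if it is generically even. Hence $\{a,-a\}$ has no code in $E^*$ when $a$ is generic.
\end{rem}

\section{Consequences for semisimple groups}

A group is {\em semisimple} if it has no non-trivial abelian normal subgroup. If $G$ is connected and semisimple, its socle is a finite direct product of infinite definable simple groups and has trivial centralizer \cite[Chapter 7]{BN}. For these groups Theorem \ref{main} has a converse.

\begin{theo}\label{semisimple}
For an infinite connected semisimple group $G$ of finite Morley rank, the following are equivalent:
\begin{enumerate}
\item $G$ is almost strongly minimal;
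\item $G$ eliminates imaginaries after finitely many of its elements are named;
\item every finite set of tuples from $G^*$ has a code over $G$ in a power of $G^*$.
\end{enumerate}
\end{theo}

\begin{pf}
Theorem \ref{main} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. Assume that (1) fails. Let $S_1\times\dots\times S_r$ be the socle, choose strongly minimal sets $D_i\subseteq S_i$, and put
$$I=\{i: D_i^*\subseteq\acl(G\cup D_1^*)\},\qquad X=\bigcup_{i\in I}S_i^*,\qquad Y=\bigcup_{j\notin I}S_j^*.$$
By Lemma \ref{base}, $G$ embeds in a power of its socle. So each tuple from $G^*$ is interdefinable over $G$ with a pair $(\ov x,\ov y)$ of tuples from $X$ and $Y$. By Fact \ref{zilber} and the failure of (1), some index lies outside $I$.

We claim that tuples from $X$ are independent over $G$ from tuples from $Y$. It suffices to show that independent generics $e_1,\dots,e_t$ over $G$ of sets $D_j$, $j\notin I$, remain algebraically independent over $G\cup D_1^*$. Otherwise some $e_s$ is algebraic over $G\cup D_1^*\cup\{e_1,\dots,e_{s-1}\}$. This is witnessed by a formula in $\tp(e_1,\dots,e_{s-1}/Ge_s)$, and that formula has a solution in $G$. So $e_s\in\acl(G\cup D_1^*)$, and the index of the corresponding set $D_j$ lies in $I$. This contradiction proves the claim.

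Fix $j\notin I$. Take independent generics $a,a'$ of $D_1$ and $b,b'$ of $D_j$, and let $F=\{(a,b),(a',b')\}$. Suppose that $F$ has a code, which we may write as $(\ov x,\ov y)$. An automorphism over $G$ exchanging $a$ with $a'$ and $b$ with $b'$ fixes the code, so $\tp(a,a',\ov x/G)=\tp(a',a,\ov x/G)$. By the claim and stationarity, these tuples have the same type over $G\cup\{b,b',\ov y\}$ as well. This gives an automorphism that fixes the code and moves $F$. Hence (3) fails.
\end{pf}

\section{An application}\label{secappli}

We now return to the setting of \cite{KU}. In this section $G$ is infinite and simple, and $\sigma$ is a {\em generic automorphism} of $G$. This means that, once all $\emptyset$-definable relations are added to the language, $(G,\sigma)$ is existentially closed among the elementary extensions of $G$ equipped with an automorphism extending $\sigma$. We do not assume that Morley degree is definable.

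Let $C$ be the fixed group of $\sigma$. Let $\Gal(C)$ be the profinite group of elementary permutations of $G\cap\acl(C)$ that fix $C$ pointwise. If a type over $G$ of a tuple from $G^*$ is $\sigma$-invariant, then $\sigma$ extends to an automorphism fixing a realization. Existential closedness therefore gives:
\begin{quote}
$(\dagger)$ \ Every formula in such a $\sigma$-invariant type has a solution in $C$.
\end{quote}
In particular $C$ is infinite.

The next proposition describes a finite set by group equations whose coefficients lie in $C$. It replaces coding.

\begin{prop}\label{equations}
Every non-empty finite $\sigma$-invariant subset $F$ of $G^m$ is the solution set of a finite system of group equations with coefficients in $C$.
\end{prop}

\begin{pf}
Let $w$ be the word of Theorem \ref{interp} for $|F|+1$ points. Take $\ov u$ generic over $G$, and put $z=(w(\ov u,x))_{x\in F}$ and $E=\acl(Gz)$. Let $\ov v$ realize $\tp(\ov u/E)$ independently from $\ov u$ over $E$. Then $w(\ov u,x)=w(\ov v,x)$ for all $x\in F$.

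The type $p=\tp(\ov u,\ov v/G)$ is $\sigma$-invariant. Indeed, $\sigma$ extends to an automorphism fixing $\ov u$. This automorphism permutes the coordinates of $z$, so it preserves $E$ and the stationary type $\tp(\ov u/E)$. It thus sends $(\ov u,\ov v)$ to another independent pair of realizations of that type.

Let $y\in(G^*)^m\setminus F$ be independent from $(\ov u,\ov v)$ over $G$. By Theorem \ref{interp}, $w(\ov u,y)$ is generic over $Gyz$. Moreover $\ov u$ and $\ov v$ are independent over $Gyz$. Hence $w(\ov u,y)\neq w(\ov v,y)$.

Now take independent realizations $(\ov u_j,\ov v_j)$ of $p$, for $0\leq j\leq m\rk G$. Any $y\in(G^*)^m$ has rank at most $m\rk G$ over $G$, so it is independent from at least one of these pairs. It follows that
$$F=\{y : w(\ov u_j,y)=w(\ov v_j,y)\text{ for all }j\}.$$
This equality is a formula over $G$ in the joint type of the pairs $(\ov u_j,\ov v_j)$. That type is $\sigma$-invariant, so by $(\dagger)$ the coefficients can be chosen in $C$.
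\end{pf}

To study normal subgroups we need a substitute for the indecomposability theorem of \cite{Hru}. Call a map $\mu:G^n\to G$ {\em dominant} if it sends the generic type to the generic type. In that case let $\delta(\mu)$ be the Morley degree of $\tp(\ov u/G\mu(\ov u))$, for $\ov u$ generic over $G$.

\begin{lem}\label{index}
Let $\mu:G^n\to G$ be a dominant word map with coefficients in $C$. Then $\mu(C^n)$ generates a subgroup of index at most $\delta(\mu)$ in $C$.
\end{lem}

\begin{pf}
Write $\delta=\delta(\mu)$, and let $g_0,\dots,g_\delta\in C$. Take $g$ generic over $G$, and put $E=\acl(Gg)$. The elementary permutations of $E$ that extend $\sigma$ and fix $g$ form a coset $\Sigma$ of the profinite group of elementary permutations of $E$ over $Gg$.

For each $j$ choose $\ov u_j$ generic over $G$ with $\mu(\ov u_j)=g_jg$, and let $q_j=\tp(\ov u_j/E)$. This type has $\delta$ conjugates over $Gg$. An extension of $\sigma$ fixing $\ov u_j$ fixes $g$ and $q_j$. So the elements of $\Sigma$ that fix $q_j$ form a coset of an open subgroup of index $\delta$. These $\delta+1$ cosets cannot be pairwise disjoint. Hence one element of $\Sigma$ fixes both $q_i$ and $q_j$ for some $i\neq j$.

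The type over $G$ of an $E$-independent pair of realizations of $q_i$ and $q_j$ is then $\sigma$-invariant. It contains the formula $\mu(\ov u)\mu(\ov v)^{-1}=g_ig_j^{-1}$. By $(\dagger)$, we have $g_ig_j^{-1}\in\langle\mu(C^n)\rangle$.
\end{pf}

\begin{lem}\label{conj}
Let $r=\rk G$. For $a\in G\setminus\{1\}$, the map $\mu_a(u_1,\dots,u_r)=a^{u_1}\cdots a^{u_r}$ is dominant, and $\delta(\mu_a)$ is bounded independently of $a$.
\end{lem}

\begin{pf}
Let $q=\tp(z/G)$, and let $u$ be generic over $Gz$. Then $\rk(a^uz/G)\geq\rk q$. Suppose that equality holds. Then $a^uz$ is independent from $u$ over $G$, so the translate $a^uq$ does not depend on the generic element $u$. The stabilizer $L$ of $q$ therefore contains $(a^v)^{-1}a^u$ for all independent generics $u,v$. Such an element is non-trivial. Replacing $(u,v)$ by $(uh,vh)$ shows that it lies in $\bigcap_{h\in G}L^h$, which is a definable normal subgroup by the descending chain condition. So $L$ is the whole group and $q$ is generic. Thus each factor $a^u$ increases the rank until the generic type is reached, and $\mu_a$ is dominant.

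For the bound, fix a strongly minimal set $D\subseteq G$. By Facts \ref{zilber} and \ref{LP}, a generic tuple $\ov u$ of $G^r$ is interalgebraic over $G$ with a tuple $\ov d$ from $D^*$. Fix a formula $\chi\in\tp(\ov u,\ov d/G)$ of rank $r^2$. Given $a$, put $z=\mu_a(\ov u)$, and let $\ov d_0$ be a maximal subtuple of $\ov d$ that is algebraically independent over $Gz$. Then $(z,\ov d_0)$ has rank $r^2$ over $G$. Hence only finitely many solutions of $\chi$ have the same values of $z$ and $\ov d_0$. These finite sets belong to finitely many definable families, so their size is bounded independently of $a$. As $\tp(\ov d_0/Gz)$ is stationary, the same bound holds for $\delta(\mu_a)$.
\end{pf}

In the following theorem, (1) is known \cite[\S4.3]{KU} and is included to complete the list of Ax's conditions. Assertion (2) was stated by Hrushovski for the imaginary fixed points when Morley degree is definable \cite[\S11]{Hru}. For $C$ itself it was proved in \cite{KU} under the coding hypothesis.

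\begin{theo}\label{fixed}
Let $\sigma$ be a generic automorphism of an infinite simple group $G$ of finite Morley rank, with fixed group $C$. Then:
\begin{enumerate}
\item $C$ is definably closed in $G$, and every $C$-definable subset of $G^n$ of Morley degree $1$ has a point in $C^n$;
\item $G\cap\acl(C)$ is the set of periodic points of $\sigma$, and $\Gal(C)$ is isomorphic to $\Zhat$, with topological generator $\sigma$;
\item $C$ has a smallest non-trivial normal subgroup, which is simple and of finite index.
\end{enumerate}
\end{theo}

\begin{pf}
(1) The first part is immediate. For the second, apply $(\dagger)$ to the unique type of maximal rank in the given set.

(2) An element algebraic over $C$ has a finite orbit under $\sigma$. Conversely, the orbit of a periodic tuple is $C$-definable by Proposition \ref{equations}. So such a tuple is algebraic over $C$, and each element of $\Gal(C)$ acts on it as a power of $\sigma$. Thus $\sigma$ generates a dense subgroup of $\Gal(C)$. For each $n$, some extension of $\sigma$ permutes $n$ independent generics cyclically. By existential closedness, $\sigma$ has an orbit of length $n$ in $G$. The procyclic group $\Gal(C)$ therefore has quotients of all finite orders, and it is $\Zhat$.

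(3) If $a\in C\setminus\{1\}$, the normal closure of $a$ in $C$ contains $\mu_a(C^r)$. By Lemmas \ref{index} and \ref{conj}, the non-trivial normal subgroups of $C$ have bounded index. Since $C$ is infinite, the intersection of two of them is non-trivial. So one of maximal index, say $C^+$, is contained in all the others.

Let $L$ be a normal subgroup of $C^+$ containing some $a\neq1$. The word map
$$(\ov u_1,\dots,\ov u_r)\longmapsto\mu_a\big(\mu_a(\ov u_1),\dots,\mu_a(\ov u_r)\big)$$
is dominant. Since $\mu_a(C^r)\subseteq C^+$, it sends tuples from $C$ into $L$. By Lemma \ref{index}, $L$ has finite index in $C$. So $L$ contains a non-trivial normal subgroup of $C$, and $L=C^+$.
\end{pf}

\begin{thebibliography}{99}

\bibitem{ABC} T. Alt\i nel, A. V. Borovik and G. Cherlin, {\em Simple groups of finite Morley rank}, Math. Surveys Monogr. 145, Amer. Math. Soc., 2008.

\bibitem{BN} A. Borovik and A. Nesin, {\em Groups of finite Morley rank}, Oxford Logic Guides 26, Oxford Univ. Press, 1994.

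\bibitem{Fre} O. Fr\'econ, Simple groups of Morley rank 3 are algebraic, {\em J. Amer. Math. Soc.} 31 (2018), 643--659.

\bibitem{Hru} E. Hrushovski, Pseudo-finite fields and related structures, in {\em Model theory and applications}, Quad. Mat. 11, Aracne, 2002, 151--212.

\bibitem{KU} P. Kowalski and P. U\u{g}urlu Kowalski, On generic and supertight automorphisms, arXiv:2604.20415, 2026.

\bibitem{MR} W. D. Maurer and J. L. Rhodes, A property of finite simple non-abelian groups, {\em Proc. Amer. Math. Soc.} 16 (1965), 552--554.

\bibitem{New} L. Newelski, On type definable subgroups of a stable group, {\em Notre Dame J. Formal Logic} 32 (1991), 173--187.

\bibitem{Pil} A. Pillay, {\em Geometric stability theory}, Oxford Logic Guides 32, Oxford Univ. Press, 1996.

\bibitem{PoiGal} B. Poizat, Une th\'eorie de Galois imaginaire, {\em J. Symbolic Logic} 48 (1983), 1151--1170.

\bibitem{Poi} B. Poizat, {\em Stable groups}, Math. Surveys Monogr. 87, Amer. Math. Soc., 2001.

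\bibitem{Rib} K. A. Ribet, On $\ell$-adic representations attached to modular forms, {\em Invent. Math.} 28 (1975), 245--275.

\bibitem{WagS} F. O. Wagner, {\em Stable groups}, London Math. Soc. Lecture Note Ser. 240, Cambridge Univ. Press, 1997.

\bibitem{WagF} F. O. Wagner, Fields of finite Morley rank, {\em J. Symbolic Logic} 66 (2001), 703--706.

\end{thebibliography}

\end{document}
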